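\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defi}{Definition}

\begin{document}
\begin{center}
{\LARGE\textbf{Matrix-exponential tails, exit times and overshoot of autoregressive processes}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}

\noindent\textbf{Abstract:}
We study the time at which an AR(1)-process leaves a half-line or a bounded interval, jointly with the overshoot. The overshoot has finitely many phases if and only if the relevant tails of the innovations are matrix-exponential. In every such case we give the joint distribution by explicit series and prove that the matrix to be inverted is never singular. This removes the invertibility, non-resonance and moment assumptions from a theorem of Christensen and extends it to two barriers. For two-sided phasetype innovations we solve the problem for every threshold, every interval and every coefficient with $0<|\lambda|<1$.

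\section{Introduction}

Many rules in surveillance and optimal stopping act at the moment when an autoregressive process leaves a given region. To evaluate such a rule one has to know when this happens and where the process lands. Our setting is as follows.

Let $Z,Z_1,Z_2,\dots$ be independent and identically distributed, let $\lambda\in\R\setminus\{0,1,-1\}$ and
\[X_n=\lambda X_{n-1}+Z_n,\qquad n\in\N,\]
with $X_0=x$ under $P_x$. Let $I=[a,b]$ with $a<b$, or $I=(-\infty,b]$, in which case we put $a=-\infty$. We look for the joint distribution of
\[\tau=\inf\{n\in\N_0:X_n\notin I\}\qquad\text{and}\qquad X_\tau.\]
Equivalently, we look for $E_x(\rho^\tau g(X_\tau))$, where $|\rho|<1$, $g$ is bounded and measurable, and the integrand is $0$ on $\{\tau=\infty\}$.

For random walks with phasetype or rational jumps the answer is known, see \cite{As,Ja}; for Ornstein--Uhlenbeck processes with such jumps see \cite{JJ}. For AR(1)-processes, Novikov and Kordzakhia \cite{NK} obtained martingale identities and bounds. Exact results for exponential and Laplace innovations are in \cite{CIN,Ga,La,No}.\footnote{A 2007 working paper by M.~Jacobsen, \emph{Exit times for a class of autoregressive sequences and random walks}, is cited in \cite{NK}. We have not seen it.} Factorization identities for the distribution of $\tau$ alone, which link the coefficients $\lambda$ and $1/\lambda$, are proved in \cite{ABRS,DS}.

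The closest result is due to Christensen \cite{Ch}. He takes $0<\lambda<1$, $I=(-\infty,b]$ with $b\ge0$, and $Z=S-T$, where $S$ is of phasetype with generator $Q$ and $T\ge0$ is independent of $S$. Assuming
\begin{equation}\label{eq:old}
E\log(1+|Z|)<\infty\qquad\text{and}\qquad\Sp(\lambda^nQ)\cap\Sp(Q)=\emptyset\quad\text{for all }n\in\N,
\end{equation}
he derives a finite linear system. It yields the joint distribution \emph{provided that its matrix is invertible} \cite[Theorems 3.4 and 3.7]{Ch}. Similar systems occur for AR(1)-processes reflected at $0$ \cite{BMR,BLMP}, and for one of them the authors of \cite{BLMP} point out that they could not verify unique solvability. The iteration of a functional equation for transforms, which we use below, is the method of these two papers.

We prove the following.
\begin{enumerate}
\item The basis of \cite{Ch} is that the overshoot has finitely many phases. In Section \ref{sec:ME} we determine all triples $(\lambda,I,Z)$ with this property (Theorem \ref{thm:iff}).
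\item For all these triples, with no further hypothesis, we find the joint distribution. This is our main result, Theorem \ref{thm:main}. The matrix is always invertible, \eqref{eq:old} is not needed, $Z$ need not be a difference $S-T$, and $I$ may be bounded. In the stationary case we also obtain $E_x\tau$. For one barrier and simple non-resonant eigenvalues we carry out the matrix inversion in closed form.
\item With one barrier, the finite phase structure is lost for $\lambda<0$, and in general also for $b<0$. Section \ref{sec:all} nevertheless solves the problem for two-sided phasetype innovations, for all $0<|\lambda|<1$ and all $I$. An example in Section \ref{sec:ex} expresses the threshold-time for Erlang innovations through the $q$-TASEP particle system.
\end{enumerate}
We do not obtain a closed form for arbitrary innovations. In particular the Gaussian case is not covered, nor is $Z=S-T$ with $b<0$ and general $T$.

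\section{Innovations with matrix-exponential tails}\label{sec:ME}

We first state our assumption on $Z$. Then we show that it is exactly what a description of the overshoot by finitely many phases requires.

\subsection{Definition and notation}

Put $z_+=b-\sup(\lambda I)$. Put $z_-=a-\inf(\lambda I)$ if $I$ is bounded and $z_-=-\infty$ otherwise. The innovations that can never cause an exit form the set
\[J=\{z\in\R:\lambda I+z\subset I\}=\{z\in\R:z_-\le z\le z_+\}.\]

\begin{defi}
Condition (ME) holds if the distribution of $Z$ has a density $\alpha_+e^{Q_+z}q_+$ on $(z_+,\infty)$ and, for bounded $I$, a density $\alpha_-e^{Q_-z}q_-$ on $(-\infty,z_-)$. Here $\alpha_\pm$ are row vectors, $q_\pm$ are column vectors, and the eigenvalues of the square matrices $Q_+$ and $-Q_-$ have negative real part. Complex entries and vanishing densities are allowed.
\end{defi}

Such densities are called matrix-exponential. They are the nonnegative exponential polynomials that vanish at infinity. Nothing is assumed about the distribution of $Z$ on $J$.

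The model of \cite{Ch} satisfies (ME). Indeed, there $z_+=(1-\lambda)b\ge0$, and if $S$ has density $\alpha_0e^{Qz}q$, then $S-T$ has density $\alpha_0E(e^{QT})e^{Qz}q$ on $(0,\infty)$. From a point below $b$ the process cannot land exactly on $b$, so for $x<b$ our $\tau$ equals $\inf\{n:X_n\ge b\}$ almost surely.

Under (ME) we write
\[Q=\begin{pmatrix}Q_+&0\\0&Q_-\end{pmatrix},\qquad\alpha=(\alpha_+,\alpha_-),\qquad
\psi(w)=\begin{pmatrix}e^{Q_+w}q_+\ind_{\{w>b\}}\\ e^{Q_-w}q_-\ind_{\{w<a\}}\end{pmatrix},\]
and $m$ denotes the size of $Q$. For a half-line all terms with the index $-$ are omitted.

\subsection{Matrix-exponential tails and the overshoot}

The formula in the next lemma is the analogue of \cite[Corollary 2.6]{Ch}.

\begin{lem}\label{lem:phase}
Assume (ME). Then $|\lambda|<1$ if $I$ is bounded, and $\lambda>0$ if $I$ is a half-line. For $x\in I$ and $|\rho|<1$,
\[E_x(\rho^\tau g(X_\tau))=\Phi(x)\int g(w)\psi(w)\,dw,\qquad
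\Phi(x):=\sum_{n\ge0}\rho^{n+1}E_x(\alpha e^{-\lambda X_nQ};\,n<\tau).\]
\end{lem}

\begin{proof}
For the other values of $\lambda$ we have $z_+<z_-$ or $z_+=-\infty$. Then $P(Z>z)$ is analytic on $\R$, so it equals $-\alpha_+Q_+^{-1}e^{Q_+z}q_+$ everywhere. Such a function is bounded on $\R$ only if it vanishes, which is impossible.

By the definition of $z_\pm$,
\begin{equation}\label{eq:step}
P(\lambda y+Z\in dw)=\alpha e^{-\lambda yQ}\psi(w)\,dw\quad\text{on }\R\setminus I,\qquad y\in I.
\end{equation}
Since $e^{-\lambda yQ}$ is bounded on $I$, the formula follows by splitting according to the value of $\tau$.
\end{proof}

\begin{thm}\label{thm:iff}
Fix $\rho\in(0,1)$. The measures $h_x=E_x(\rho^\tau;X_\tau\in\cdot\,)$, $x\in I$, span a finite-dimensional space if and only if (ME) holds.
\end{thm}

\begin{proof}
Sufficiency is Lemma \ref{lem:phase}. Conversely, let the span have dimension $d<\infty$. The Markov property gives
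\[h_x=\rho P_x(X_1\in\cdot\,,X_1\notin I)+\rho E_x(h_{X_1};X_1\in I).\]
An element of the span is a fixed linear function of its values on $d$ suitable Borel sets. Hence the span is closed under mixtures. It therefore contains the second term on the right, and so also the first. With $F(z)=P(Z>z)$ it follows that the functions $F(z+\cdot)$ on $[0,\infty)$, for $z\in b-\lambda I$, span a space of dimension at most $d$. The interval $b-\lambda I$ has infimum $z_+$.

The same dimension bound holds for $F_\varepsilon=\int F(\cdot+s)\varphi_\varepsilon(s)\,ds$, where $\varphi_\varepsilon$ is a smooth probability density supported in $(0,\varepsilon)$. A finite-dimensional space of functions is closed under pointwise limits. So for $z$ interior to $b-\lambda I$ the derivatives $F_\varepsilon^{(k)}(z+\cdot)$, $0\le k\le d$, are linearly dependent. Normalize the coefficient vector of the relation to length one, and let $\varepsilon\downarrow0$ and $z\downarrow z_+$ along a sequence for which this vector converges.

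In the limit, $F$ solves a nontrivial linear differential equation with constant coefficients on $(z_+,\infty)$, in the sense of distributions. Being right-continuous, $F$ is an exponential polynomial there. Its exponents have negative real part because $F(\infty)=0$. For bounded $I$ the lower tail is treated in the same way.
\end{proof}

This explains the restriction $b\ge0$ in \cite{Ch}.

\begin{cor}\label{cor:neg}
Let $0<\lambda<1$, $I=(-\infty,b]$ with $b<0$, and $Z=S-T$ as in \cite{Ch}. The measures $h_x$ span a finite-dimensional space if and only if $T\ge(1-\lambda)|b|$ almost surely.
\end{cor}

\begin{proof}
Let $f(s)=\alpha_0e^{Qs}q$, $s\in\R$, be the analytic extension of the density of $S$. The density of $Z$ is $E(f(z+T);z+T>0)$. For $z>0$ it agrees with the exponential polynomial $Ef(z+T)$. So (ME) means that $E(f(z+T);z+T\le0)=0$ for almost all $z\in(z_+,0)$. This is true if $t_0=\operatorname{ess\,inf}T\ge|z_+|$. Otherwise it fails for $z$ slightly below $-t_0$, because $f$ has a constant strict sign on some interval $(-\varepsilon,0)$.
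\end{proof}

\section{The joint distribution of exit time and overshoot}\label{sec:main}

In this section (ME) is assumed. By Lemma \ref{lem:phase} it remains to compute $\Phi(x)$. We derive a linear system for it and show that a null vector of this system would produce an invariant measure of the killed and discounted process. Some notation is needed first.

Let $D=\C$ if $I$ is bounded and $D=\{\Re u\ge0\}$ otherwise. By Lemma \ref{lem:phase}, $\lambda D=D$. \emph{Holomorphic} will mean holomorphic at interior points and continuous at boundary points. By the reflection principle and the identity theorem, such functions are determined by their values on the imaginary axis. We write $\hat\gamma(u)=\int e^{uw}\gamma(dw)$ for the transform of a measure $\gamma$, and
\[e_x(u)=e^{ux},\qquad\chi(u)=\sup_{y\in I}\Re(uy),\qquad\Sigma=\Sp(-Q),\qquad\hat\Sigma=\bigcup_{k\ge0}\lambda^{-k}\Sigma.\]

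The transforms of $\psi$ and of $Z$ extend from the imaginary axis to $D\setminus\Sigma$ as
\begin{align*}
r(u)&=\begin{pmatrix}-(u+Q_+)^{-1}e^{(u+Q_+)b}q_+\\ \phantom{-}(u+Q_-)^{-1}e^{(u+Q_-)a}q_-\end{pmatrix},\\
A(u)&=E(e^{uZ};Z\in J)-\alpha_+(u+Q_+)^{-1}e^{(u+Q_+)z_+}q_++\alpha_-(u+Q_-)^{-1}e^{(u+Q_-)z_-}q_-.
\end{align*}
From \eqref{eq:step} we get, first for imaginary $u$ and then on $D\setminus\Sigma$,
\begin{equation}\label{eq:killed}
E_y(e^{uX_1};X_1\in I)=A(u)e^{\lambda uy}-\alpha e^{-\lambda yQ}r(u),\qquad y\in I.
\end{equation}
For $z\in J$ we have $\Re(uz)+\chi(\lambda u)\le\chi(u)$. Hence, as $|u|\to\infty$ in $D$,
\begin{equation}\label{eq:infty}
|A(u)|e^{\chi(\lambda u)-\chi(u)}\le P(Z\in J)+O(1/|u|),\qquad |r(u)|e^{-\chi(u)}=O(1/|u|).
\end{equation}
Since also $A(0)=1$, for each $|\rho|<1$ there are $\theta<1$ and an annulus $\mathcal A=\{\varepsilon\le|u|\le R\}$, with $\varepsilon>0$ and with $\Sigma$ in its interior, such that
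\begin{equation}\label{eq:contr}
|\rho A(u)|e^{\chi(\lambda u)}\le\theta e^{\chi(u)}\qquad\text{for }u\in D\setminus\mathcal A.
\end{equation}

Call $f$ \emph{admissible} if it is holomorphic on $D$ apart from poles in $\Sigma$ and $fe^{-\chi}$ is bounded outside $\mathcal A$. Examples are $r$, the functions $e_x$ with $x\in I$, and transforms of finite measures on $I$. Define
\begin{equation}\label{eq:U}
\cU f(u)=\sum_{n\ge0}\rho^nA_n(u)f(\lambda^nu),\qquad A_n(u)=\prod_{k=0}^{n-1}A(\lambda^ku).
\end{equation}
Finally, let $\Pi_\mu$ be the spectral projection of $-Q$ for $\mu\in\Sigma$. For meromorphic $f$ put
\[\ell(f)=\sum_{\mu\in\Sigma}\ \Res_{u=\mu}\ f(\lambda u)\,\alpha(u+Q)^{-1}\Pi_\mu .\]
This is a row vector if $f$ is scalar and an $m\times m$ matrix if $f$ is a column. We have $\ell(e_y)=\alpha e^{-\lambda yQ}$. The function $f(\lambda\,\cdot)$ may itself have a pole at $\mu$, which is how resonant eigenvalues are handled.

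\begin{lem}\label{lem:conv}
Let $|\rho|<1$ and let $f$ be admissible. Then $\cU f$ converges locally uniformly on $D\setminus(\hat\Sigma\cup\{0\})$, has at most poles in $\hat\Sigma$, and satisfies $\cU f(u)=f(u)+\rho A(u)\,\cU f(\lambda u)$.
\end{lem}

\begin{proof}
For $u$ in a compact subset of $D\setminus\{0\}$ we have $\lambda^ku\notin\mathcal A$ for all $k\ge k_0$. The series is a finite sum plus $\rho^{k_0}A_{k_0}(u)\,\cU f(\lambda^{k_0}u)$. By \eqref{eq:contr} the last series is dominated by a geometric one. The equation follows by shifting the index.
\end{proof}

The next lemma shows that $m$ linear conditions remove all of the infinitely many possible poles.

\begin{lem}\label{lem:poles}
Let $\rho\in\C$, let $v$ be a row vector, and let $G$ be meromorphic in the interior of $D\setminus\{0\}$ with all its poles in $\hat\Sigma$. If
\begin{equation}\label{eq:hom}
G(u)=-vr(u)+\rho A(u)G(\lambda u)\qquad\text{and}\qquad v=\rho\,\ell(G),
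\end{equation}
then $G$ has no poles.
\end{lem}

\begin{proof}
Suppose $w$ is a pole. Only finitely many of the points $w,\lambda w,\lambda^2w,\dots$ lie in $\hat\Sigma$, so there is a last pole $\mu$ among them. Then $G(\lambda u)=\sum_{i\ge0}g_i(u-\mu)^i$ near $\mu$, and \eqref{eq:hom} forces $\mu\in\Sigma$.

Let $\tilde q$ be the column with blocks $-q_+$ and $q_-$. Since $(u+Q)^{-1}(e^{(u+Q)t}-\Id)$ is entire in $u$, the principal part of $r$ at $\mu$ is $(u+Q)^{-1}\Pi_\mu\tilde q$, and that of $A$ is $\alpha(u+Q)^{-1}\Pi_\mu\tilde q$. With the nilpotent matrix $N=(-Q-\mu)\Pi_\mu$ we have
\[(u+Q)^{-1}\Pi_\mu=\sum_{j\ge0}(u-\mu)^{-j-1}N^j\Pi_\mu .\]
The second equation in \eqref{eq:hom} thus gives $v\Pi_\mu=\rho\alpha\sum_ig_iN^i\Pi_\mu$. By the first equation, the coefficient of $(u-\mu)^{-j-1}$ in $G$ is
\[\Big(\rho\alpha\sum_ig_iN^{i+j}-vN^j\Big)\Pi_\mu\tilde q=0\qquad\text{for all }j\ge0.\]
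So $\mu$ is not a pole, a contradiction.
\end{proof}

\begin{lem}\label{lem:PW}
\begin{enumerate}[(a)]
\item Let $|\rho|<1$ and let $f$ be admissible. If $\cU f$ has no poles, then $e^{-\chi}\cU f$ is bounded on $D\setminus\{0\}$.
\item Let $G$ be holomorphic on $D\setminus\{0\}$ with $e^{-\chi}G$ bounded. Suppose that $G=\hat\gamma$ on $i\R\setminus\{0\}$ for a finite complex measure $\gamma$. Then $\gamma$ is concentrated on $I$ and $G=\hat\gamma$ on $D\setminus\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $\beta=e^{-\chi}|\cU f|$. By continuity, $\beta\le M<\infty$ on $D\cap\mathcal A$. Outside $\mathcal A$ we have $e^{-\chi}|f|\le C$, and so $\beta(u)\le C+\theta\beta(\lambda u)$. If the sequence $(\lambda^ku)_{k\ge0}$ meets $\mathcal A$, iteration gives $\beta(u)\le C/(1-\theta)+M$. If it does not, the series itself gives $\beta(u)\le C/(1-\theta)$.

(b) For $k>0$ the function $e^{-bu}G(u)\,k/(k+u)$ lies in the Hardy space $H^2$ of the right half-plane. Its boundary function is the transform of the convolution of $\gamma$, $\delta_{-b}$ and $ke^{kw}\ind_{\{w<0\}}dw$. By the Paley--Wiener theorem this convolution vanishes on $(0,\infty)$. Letting $k\to\infty$ shows that $\gamma$ vanishes on $(b,\infty)$. For bounded $I$ the same argument in the left half-plane shows that $\gamma$ vanishes on $(-\infty,a)$. Now $\hat\gamma$ is holomorphic on $D$, and hence equals $G$.
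\end{proof}

Write $\mathsf P$ for the transition kernel of $(X_n)$, $\mathsf K$ for its restriction to $I$, and $\|\cdot\|$ for the total variation norm.

\begin{thm}\label{thm:main}
Assume (ME) and let $|\rho|<1$. Then the matrix $B=\Id+\rho\,\ell(\cU r)$ is invertible. With $c(x)=\rho\,\ell(\cU e_x)$ we have, for all $x\in I$ and all bounded measurable $g$,
\[E_x(\rho^\tau g(X_\tau))=c(x)\,B^{-1}\int g(w)\psi(w)\,dw .\]
Written out,
\begin{align*}
B&=\Id+\sum_{n\ge1}\rho^n\sum_{\mu\in\Sigma}\Res_{u=\mu}\Big[\prod_{k=1}^{n-1}A(\lambda^ku)\Big]\,r(\lambda^nu)\,\alpha(u+Q)^{-1}\Pi_\mu,\\
c(x)&=\sum_{n\ge1}\rho^n\sum_{\mu\in\Sigma}\Res_{u=\mu}\Big[\prod_{k=1}^{n-1}A(\lambda^ku)\Big]\,e^{\lambda^nux}\,\alpha(u+Q)^{-1}\Pi_\mu .
\end{align*}
\end{thm}

\begin{proof}
The residues are integrals over small circles on which the series converge uniformly, so they may be taken term by term.

The function $G_x(u)=\sum_n\rho^nE_x(e^{uX_n};n<\tau)$ is admissible, and $\Phi(x)=\rho\,\ell(G_x)$ by Fubini's theorem. The Markov property and \eqref{eq:killed} give
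\[G_x(u)=e^{ux}-\Phi(x)r(u)+\rho A(u)G_x(\lambda u).\]
We iterate this equation. The remainder $\rho^nA_n(u)G_x(\lambda^nu)$ tends to $0$, being a term of the convergent series $\cU G_x$. Thus
\begin{equation}\label{eq:G}
G_x=\cU e_x-\Phi(x)\,\cU r .
\end{equation}
Applying $\rho\,\ell$ yields $\Phi(x)B=c(x)$.

Now let $vB=0$ and put $G=-v\,\cU r$. Then \eqref{eq:hom} holds, so $G$ has no poles. Let $\nu(dw)=v\psi(w)\,dw$. On the imaginary axis $\nu\mathsf P^n$ has transform $A_n(u)\,vr(\lambda^nu)$. There $G$ is therefore the transform of the finite measure
\[\gamma=-\sum_{n\ge0}\rho^n\nu\mathsf P^n,\qquad\text{which satisfies}\qquad\gamma=-\nu+\rho\gamma\mathsf P .\]
By Lemma \ref{lem:PW}, $\gamma$ is concentrated on $I$, whereas $\nu$ vanishes on $I$. Restricting the last equation to $I$ gives $\gamma=\rho\gamma\mathsf K$, so $\|\gamma\|\le|\rho|\,\|\gamma\|$. Hence $\gamma=0$, $G=0$ and $v=\rho\,\ell(G)=0$. So $B$ is invertible, and Lemma \ref{lem:phase} completes the proof.
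\end{proof}

\begin{rem}
In the setting of \cite{Ch} the rows of $e^{-Qb}Be^{Qb}$ are the vectors $\alpha_{1,i}$ of \cite[Lemma 3.3]{Ch}. For distinct eigenvalues, the matrix of \cite[Theorem 3.7]{Ch} is, up to normalization, the product of $e^{-Qb}Be^{Qb}$ and $(\Pi_{\mu_1}q,\dots,\Pi_{\mu_m}q)$. It is therefore invertible exactly when no $\Pi_{\mu_j}q$ vanishes. This is the case whenever each $\mu_j$ is a pole of the transform of $S$.
\end{rem}

\subsection{The expected exit time}

The series for $B$ need not converge at $\rho=1$. One additional equation takes care of this and gives $E_x\tau$, the average run length of the corresponding one- or two-sided control chart.

In this subsection let $|\lambda|<1$, $p:=P(Z\in J)<1$ and $E\log(1+|Z|)<\infty$. The last condition is automatic for bounded $I$. Near $0$ we have $|A(u)-1|\le C(|u|+E\min\{1,|uZ|\})$. Hence $A_n$ converges locally uniformly on $D\setminus\hat\Sigma$ to
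\[\Theta(u)=\prod_{k\ge0}A(\lambda^ku),\]
which extends the transform of the stationary distribution $\pi$. Consequently the series $\cU(r-r(0))$ and $\cU(e_x-1)$ converge there locally uniformly in $u$ and uniformly in $|\rho|\le1$. Put
\[B_0=\Id+\rho\,\ell\big(\cU(r-r(0))\big),\qquad c_0(x)=\rho\,\ell\big(\cU(e_x-1)\big).\]

\begin{thm}\label{thm:mean}
Take $\rho=1$ and $x\in I$. Then $X_\tau$ has a density $\Phi(x)\psi$ under $P_x$, and
\[\big(\Phi(x),\,E_x\tau\big)=\big(c_0(x),\,1\big)\begin{pmatrix}B_0&r(0)\\-\ell(\Theta)&0\end{pmatrix}^{-1}.\]
The inverse always exists.
\end{thm}

\begin{proof}
For $0<\rho<1$ let $t=E_x\sum_{n<\tau}\rho^n=(1-\Phi(x)r(0))/(1-\rho)$. Then $\Phi(x)B=c(x)$ becomes
\[\big(\Phi(x),\,t\big)\begin{pmatrix}B_0&r(0)\\-\rho(1-\rho)\ell(\cU1)&1-\rho\end{pmatrix}=\big(c_0(x),\,1\big).\]
As $\rho\uparrow1$ we have $t\uparrow E_x\tau$, and $(1-\rho)\,\cU1\to\Theta$ by Abel's theorem. So it suffices to show that the limiting matrix is invertible.

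Let $(v,s)$ be a left null vector of it. Then $vr(0)=0$, and $G=s\Theta-\cU(vr)$ satisfies \eqref{eq:hom} with $\rho=1$. By Lemma \ref{lem:poles}, $G$ is holomorphic on $D$. Since $p<1$, \eqref{eq:infty} gives \eqref{eq:contr} with $\rho=1$ for all large $|u|$. As $\lambda^ku\to0$, the iteration in Lemma \ref{lem:PW}(a) shows that $e^{-\chi}G$ is bounded.

The part of the distribution of $Z$ outside $J$ has a density of finite total variation $V$. In $X_n=\lambda^ny+\sum_{k<n}\lambda^kZ_{n-k}$ we split according to the smallest $k$ with $Z_{n-k}\notin J$. This gives
\[\|\mathsf P^n(y,\cdot)-\mathsf P^n(0,\cdot)\|\le2p^n+V|y|\sum_{k<n}p^k|\lambda|^{n-k}.\]
The measure $\nu=v\psi\,dw$ has total mass $0$ and a finite first absolute moment, so $\sum_n\|\nu\mathsf P^n\|<\infty$. Thus $G$ is the transform of the finite measure $\gamma=s\pi-\sum_n\nu\mathsf P^n$, and $\gamma=-\nu+\gamma\mathsf P$. By Lemma \ref{lem:PW}(b) we again get $\gamma=\gamma\mathsf K$. Therefore
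\[\|\gamma\|\le\int P_y(\tau>n)\,|\gamma|(dy)\qquad\text{for all }n.\]

Finally, $\tau<\infty$ almost surely from every starting point. Indeed, the stationary version $\tilde X$ of the process is ergodic and $X_n-\tilde X_n\to0$. Moreover $\pi$ charges the points at distance more than $1$ from $I$, because a nonzero matrix-exponential tail has unbounded support. Hence $\gamma=0$, and so $v=\ell(G)=0$ and $s=G(0)=0$.
\end{proof}

\subsection{A formula without matrix inversion}

Let $0<\lambda<1$ and $I=(-\infty,b]$. Suppose that $Z$ has density $\sum_{j=1}^m\alpha_je^{-\mu_jz}$ on $(z_+,\infty)$, where the $\mu_j$ are distinct, $\Re\mu_j>0$, and $\mu_i\ne\lambda^k\mu_j$ for all $k\ge1$. Put
\[d(u)=\prod_{j=1}^m\Big(1-\frac u{\mu_j}\Big),\qquad\omega_k(u)=e^{-(1-\lambda^k)bu}A_k(u)\frac{d(u)}{d(\lambda^ku)} .\]
Each $\omega_k$ is regular at the points $\mu_j$. For $n\in\N_0^m$ write $|n|=\sum_jn_j$ and $w_j=\lambda^{n_j}\mu_j$, and put
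\[W(n)=\prod_{i<j}\frac{w_i-w_j}{\mu_i-\mu_j}\ \prod_{j=1}^m\omega_{n_j}(\mu_j),\qquad\Delta(\rho)=\sum_{n\in\N_0^m}\rho^{|n|}W(n).\]

\begin{thm}\label{thm:prod}
For $|\rho|<1$ we have $\Delta(\rho)\ne0$, and for $x\le b$, $s\ge0$,
\[E_x\big(\rho^\tau e^{-s(X_\tau-b)}\big)=\frac1{\Delta(\rho)}\sum_{n\in\N_0^m}\rho^{|n|}W(n)\sum_{j=1}^me^{w_j(x-b)}\frac{d(w_j)}{d(-s)}\prod_{i\ne j}\frac{w_i+s}{w_i-w_j}.\]
In particular $1-E_b(\rho^\tau)=\Delta(\lambda\rho)/\Delta(\rho)$.
\end{thm}

\begin{proof}
Take $Q=-\operatorname{diag}(\mu_j)$ and $q_+=(1,\dots,1)^\top$. The map $v\mapsto p_v(u)=e^{-bu}d(u)\,vr(u)$ is a linear bijection onto the polynomials of degree less than $m$. The required expectation is $p_{\Phi(x)}(-s)/d(-s)$. Define
\[L_jf=\sum_{k\ge0}\rho^k\omega_k(\mu_j)f(\lambda^k\mu_j).\]
Multiplying \eqref{eq:G} by $e^{-bu}d(u)$ and setting $u=\mu_j$ gives
\[L_j(p_{\Phi(x)})=L_j(d\,e_{x-b}),\qquad j=1,\dots,m.\]
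Here $L_j(p_v)$ is a fixed nonzero multiple of the residue of $\cU(vr)$ at $\mu_j$. This residue is $-v_j-\rho\alpha_j\,\cU(vr)(\lambda\mu_j)=-(vB)_j$. So the system is nonsingular by Theorem \ref{thm:main}.

We solve it by Cramer's rule in the basis of monomials and expand each determinant by linearity in its $m$ rows. The determinant of the system becomes a sum of Vandermonde determinants in $w_1,\dots,w_m$ and equals $\Delta(\rho)\prod_{i<j}(\mu_j-\mu_i)$. The numerators give
\[\Delta(\rho)\,p_{\Phi(x)}=\sum_n\rho^{|n|}W(n)\,p^{(n)},\]
where $p^{(n)}$ is the polynomial of degree less than $m$ that interpolates $d\,e_{x-b}$ at $w_1,\dots,w_m$. Lagrange's formula now proves the first claim. For $x=b$ we have $p^{(n)}(u)=d(u)-\prod_j(w_j-u)/\mu_j$. Hence $p^{(n)}(0)=1-\lambda^{|n|}$, which proves the second.
\end{proof}

For $m=1$ and $Z=S-T$ this recovers \cite[Theorem 3.5]{Ch}.

\section{Arbitrary thresholds and intervals}\label{sec:all}

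Lemma \ref{lem:phase} and Corollary \ref{cor:neg} show that (ME) can fail even for two-sided phasetype innovations. We treat these cases by a duality and by a reduction to a smaller interval.

\subsection{Matrix-exponential downward innovations}

Let $0<\lambda<1$ and $I=(-\infty,b]$, so that $z_+=(1-\lambda)b$. We now assume that $Z$ has a matrix-exponential density on $(-\infty,z_+)$ and is arbitrary elsewhere. An example is $Z=S-T$ with $b\le0$, $T$ of phasetype and $S\ge0$ arbitrary.

As in \cite{ABRS}, we pass to the reciprocal coefficient. The triple
\[\lambda^*=1/\lambda,\qquad I^*=(-\infty,0],\qquad Z^*=(z_+-Z)/\lambda\]
satisfies (ME). We mark its objects with a star and form $\cU^*$ and $B^*$ with $\rho^*=\rho/\lambda$ in place of $\rho$. Although $|\rho^*|$ may exceed $1$, we have
\begin{equation}\label{eq:star}
u\,\cU^*f(u)=\sum_{n\ge0}\rho^nA_n^*(u)f_1(\lambda^{-n}u),\qquad f_1(u)=uf(u).
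\end{equation}
So the proof of Lemma \ref{lem:conv} applies in the open half-plane whenever $|\rho|<1$ and $f(u)=O(1/\Re u)$ as $\Re u\to\infty$.

\begin{thm}\label{thm:dual}
Let $|\rho|<1$ and $k(u)=\rho\int_0^\infty e^{-uy}E_{b-y}(g(X_1);X_1>b)\,dy$. Then $B^*$ is invertible, and for $\Re u>0$, $u\notin\hat\Sigma^*$,
\[\int_0^\infty e^{-uy}E_{b-y}(\rho^\tau g(X_\tau))\,dy=\cU^*k(u)-\rho^*\ell^*(\cU^*k)\,(B^*)^{-1}\,\cU^*r^*(u).\]
\end{thm}

\begin{proof}
If $X_0=b-y$, then $b-X_1=\lambda(y+Z^*)$. For bounded measurable $f$ on $[0,\infty)$ with Laplace transform $F$, put $Kf(y)=E(f(\lambda(y+Z^*));\,y+Z^*\ge0)$. The substitution $t=\lambda(y+Z^*)$ and \eqref{eq:killed} for the starred process give
\begin{equation}\label{eq:KF}
\begin{split}
\rho\int_0^\infty e^{-uy}Kf(y)\,dy&=\rho^*\int_0^\infty f(t)\,E_{-t}(e^{uX_1^*};X^*_1\le0)\,dt\\
&=\rho^*A^*(u)F(\lambda^*u)-\rho^*\ell^*(F)\,r^*(u).
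\end{split}
\end{equation}
For $f(y)=E_{b-y}(\rho^\tau g(X_\tau))$ the Markov property therefore yields
\[F=k-\Psi r^*+\rho^*A^*F(\lambda^*\cdot),\qquad\Psi=\rho^*\ell^*(F).\]
Both $F$ and $k$ are $O(1/\Re u)$. Iterating as before, we get $F=\cU^*k-\Psi\,\cU^*r^*$ and $\Psi B^*=\rho^*\ell^*(\cU^*k)$.

Suppose $vB^*=0$. By Lemma \ref{lem:poles}, $G=-v\,\cU^*r^*$ has no poles. By \eqref{eq:star}, $uG(u)$ is the series \eqref{eq:U} for the starred process with factor $\rho$, applied to $-u\,vr^*(u)=v(q_+^*+Q^*r^*(u))$. This function is admissible and is the transform of a finite measure. Hence $uG(u)$ is the transform of a finite measure $\gamma$, and by Lemma \ref{lem:PW} this measure is concentrated on $(-\infty,0]$.

So $G$ is the Laplace transform of the bounded function $f_0(y)=\gamma([-y,0])$. By \eqref{eq:hom} and \eqref{eq:KF}, $f_0=\rho Kf_0$ almost everywhere. By Fubini's theorem $K$ does not increase the essential supremum norm. Thus $f_0=0$ almost everywhere, and $v=\rho^*\ell^*(G)=0$.
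\end{proof}

A sufficiently small decrease of the starting point does not change $\tau$. So for bounded continuous $g$ the function $y\mapsto E_{b-y}(\rho^\tau g(X_\tau))$ is right-continuous, and the transform determines it for every $y\ge0$.

\subsection{Two-sided innovations}

Now let $0<|\lambda|<1$, and let $Z$ have the density $\alpha_+e^{Q_+z}q_+$ for $z>0$ and $\alpha_-e^{Q_-z}q_-$ for $z<0$. This includes every difference of independent phasetype variables. Write $H_Ig(x)=E_x(\rho^\tau g(X_\tau))$ for the exit problem from $I$, and put
\[I'=\{y\in I:\lambda y\in I\}.\]
If $y\in I\setminus I'$, then $I$ lies on one side of $\lambda y$. The transition density from $y$ to $z\in I$ is then $\varphi(y)\eta(z)$, where
\[\varphi(y)=\big(\alpha_+e^{-\lambda yQ_+}\ind_{\{\lambda y<a\}},\ \alpha_-e^{-\lambda yQ_-}\ind_{\{\lambda y>b\}}\big),\qquad
\eta(z)=\begin{pmatrix}e^{Q_+z}q_+\\e^{Q_-z}q_-\end{pmatrix}.\]
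Here the blocks with the index $+$ are omitted if $a=-\infty$, and those with the index $-$ are kept. A factorization of this kind also underlies the treatment of negative multipliers in \cite{BLMP}. We set $\varphi=0$ outside $I\setminus I'$. Then $\varphi$ is bounded and $\eta$ is integrable over $I$. Let $g_1=g$ outside $I$, and $g_1(y)=\rho E_y(g(X_1);X_1\notin I)$ on $I\setminus I'$.

\begin{lem}\label{lem:red}
Let $|\rho|<1$ and $M=\rho\int_I\eta\,H_{I'}\varphi\,dz$. Then $\Id-M$ is invertible and
\begin{equation}\label{eq:red}
H_Ig=H_{I'}g_1+\rho\,(H_{I'}\varphi)\,(\Id-M)^{-1}\int_I\eta\,H_{I'}g_1\,dz .
\end{equation}
\end{lem}

\begin{proof}
Let $f=H_Ig$ and $w=\int_I\eta f\,dz$. Outside $I'$ we have $f=g_1+\rho\varphi w$. The strong Markov property at the exit from $I'$ gives $f=H_{I'}g_1+\rho(H_{I'}\varphi)w$. Integrating against $\eta$ yields $(\Id-M)w=\int_I\eta\,H_{I'}g_1\,dz$.

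If $w_0=Mw_0$, then $f_0=\rho(H_{I'}\varphi)w_0$ satisfies $\int_I\eta f_0\,dz=w_0$. Since $\varphi(y)\eta(\cdot)$ is a sub-probability density on $I$, we get $|\varphi w_0|\le\sup|f_0|$. Hence $\sup|f_0|\le|\rho|\sup|f_0|$, so $f_0=0$ and $w_0=0$.
\end{proof}

The exit problem from the empty set or from a single point is trivial, since then $\tau\le1$. Combining the results we cover the whole range of parameters.

\begin{thm}\label{thm:all}
Let $Z$ be as in this subsection and $0<|\lambda|<1$. For every $I$ the joint distribution of $(\tau,X_\tau)$ is given by one of the following.
\begin{enumerate}[(a)]
\item If $\lambda I\subset I$, it is given by Theorem \ref{thm:main}.
\item If $\lambda>0$ and $I=(-\infty,b]$ with $b<0$, it is given by Theorem \ref{thm:dual}.
\item If $\lambda>0$, $I$ is bounded and $0\notin I$, then finitely many applications of \eqref{eq:red} reduce $I$ to the empty set.
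\item If $\lambda<0$, it is given by \eqref{eq:red}, where $I'$ is empty, a point, or an interval as in (a).
\end{enumerate}
\end{thm}

\begin{proof}
The cases are exhaustive, because $\lambda>0$ and $0\in I$ imply $\lambda I\subset I$. In (a) we have $z_-\le0\le z_+$, so (ME) holds. In (b) we have $z_+<0$. In (c), $k$ reductions lead to the set $\{y:y,\lambda y,\dots,\lambda^ky\in I\}$, which is empty for large $k$. In (d), $I'$ is empty if $0\notin I$. If $0\in I$, then $\lambda^2I\subset I$, and therefore $\lambda I'\subset I'$.
\end{proof}

\section{Example}\label{sec:ex}

Let $0<\lambda<1$ and $I=(-\infty,b]$ with $b\ge0$. Let $Z$ be a sum of independent exponential variables with rates $\mu_1,\dots,\mu_m$. The rates may coincide or be resonant. Write $(t;\lambda)_k=\prod_{i=0}^{k-1}(1-t\lambda^i)$.

Consider counting processes $N_1,\dots,N_m$ in continuous time, started at $0$. The process $N_1$ jumps at rate $\mu_1$, and for $j\ge2$ the process $N_j$ jumps at rate $\mu_j(1-\lambda^{N_{j-1}-N_j})$. This is the $q$-TASEP of Borodin and Corwin \cite{BC} with $q=\lambda$. Let $N$ be the value of $N_m$ at time $b$. We claim that
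\begin{equation}\label{eq:tasep}
E_b(\rho^\tau)=\rho\,\frac{E\big(\lambda^N(\rho;\lambda)_N\big)}{E\big((\rho;\lambda)_N\big)},\qquad0<\rho<1 .
\end{equation}

We use two known facts on the Macdonald polynomials $\mathcal P_\kappa$ in $m$ variables with parameters $(q,t)=(\lambda,0)$, indexed by partitions $\kappa_1\ge\dots\ge\kappa_m\ge0$.
\begin{enumerate}[(i)]
\item With $w_j=\lambda^{n_j}\mu_j$, as power series in $\rho$,
\[\sum_{n\in\N_0^m}\rho^{|n|}\prod_{i<j}\frac{w_i-w_j}{\mu_i-\mu_j}\prod_{i,j}\frac1{(\lambda\mu_j/\mu_i;\lambda)_{n_j}}\ \mathcal P_\kappa(w)=\frac{\mathcal P_\kappa(\mu)}{(\rho\lambda^{\kappa_m};\lambda)_\infty}.\]
This is the eigenrelation of Noumi's operator \cite{NS}. Its use for computing expectations follows \cite{BCGS}.
\item Expand $e^{b\sum_j\mu_j}=\sum_\kappa c_\kappa\mathcal P_\kappa(\mu)$. The numbers $e^{-b\sum_j\mu_j}c_\kappa\mathcal P_\kappa(\mu)$ form a probability distribution under which $\kappa_m$ is distributed as $N$ \cite[Section 3.3]{BC}.
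\end{enumerate}

First let the rates satisfy the assumptions of Theorem \ref{thm:prod}. Since $A=1/d$,
\[\omega_{n_j}(\mu_j)=\frac{e^{b(w_j-\mu_j)}}{\prod_i(\lambda\mu_j/\mu_i;\lambda)_{n_j}}.\]
Each coefficient of $\Delta$ is a finite sum. So we may expand $e^{b\sum_jw_j}$ as in (ii) and apply (i) term by term. This gives
\[\Delta(\rho)=E\frac1{(\rho\lambda^N;\lambda)_\infty}=\frac{E\big((\rho;\lambda)_N\big)}{(\rho;\lambda)_\infty},\qquad
\Delta(\lambda\rho)=\frac{E\big((\rho;\lambda)_{N+1}\big)}{(\rho;\lambda)_\infty}.\]
The last statement of Theorem \ref{thm:prod} now yields \eqref{eq:tasep}. Both sides of \eqref{eq:tasep} are continuous in the rates, so it holds for all of them, in particular for Erlang innovations. For $m=1$ the variable $N$ is Poisson with mean $\mu_1b$, and \eqref{eq:tasep} is the formula of \cite[Theorem 3]{No} and \cite[Theorem 3.6]{Ch} at $x=b$.

\end{document}
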